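\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Continuously Updated GMM and Empirical Likelihood Estimators Have No Mean in an Instrumental Variables Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The continuously updated GMM estimator (CUE) and the other generalized empirical likelihood (GEL) estimators have long been suspected of having no finite moments. This paper proves the conjecture for the linear instrumental variable (IV) model. We use the symmetries that appear when the variance matrix changes with the data. Every estimator that respects them has Cauchy tails, whatever the heteroskedasticity and autocorrelation of the errors, and the tail constant is an integrated likelihood. The mean of GEL also fails to exist with a binary treatment, after screening on the first-stage $F$ statistic, and in dynamic panels. In contrast, heteroskedasticity-robust two-step GMM has exactly as many moments as two-stage least squares.
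\end{abstract}

\section{Introduction}

When a regressor is endogenous and there are more instruments than coefficients, the practitioner must decide how to combine the instruments. With homoskedastic errors, the classical choices are two-stage least squares (2SLS) and limited information maximum likelihood (LIML). Their finite-sample behavior under normality is well understood. The moments of 2SLS exist up to the degree of over-identification (Kinal (1980)). LIML is better centered, but it has no mean (Mariano and Sawa (1972)) and its tails are those of a Cauchy variable (Phillips (1984, 1985)).

With heteroskedastic, clustered, or autocorrelated errors, these estimators are no longer efficient. The counterpart of 2SLS is the two-step GMM estimator of Hansen (1982). The counterparts of LIML are the CUE of Hansen, Heaton, and Yaron (1996), empirical likelihood (Qin and Lawless (1994)), and exponential tilting (Kitamura and Stutzer (1997), Imbens, Spady, and Johnson (1998)). Newey and Smith (2004) treat all three as GEL estimators and show that they remove some of the higher-order bias terms of GMM.

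Do GEL estimators have a mean? Hansen, Heaton, and Yaron (1996) already observe heavy tails for the CUE. The simulations of Kunitomo and Matsushita (2003) and Guggenberger (2005, 2008) lead to the conjecture that GEL estimators share the no-moment problem of LIML. Hausman, Lewis, Menzel, and Newey (2011) argue that the CUE is not guaranteed to have moments, and propose a regularized version. We know of no proof of the conjecture for an over-identified GEL estimator, even with independent normal errors. The results for LIML rest on Wishart calculations. GEL estimators are not functions of Wishart matrices, and they minimize nonconvex criteria. Weak-instrument approximations, as in Guggenberger and Smith (2005) and Andrews and Mikusheva (2022), do not decide the matter, because a limit distribution cannot show that a moment is infinite at a given sample size.

We settle the conjecture using an idea of Moreira, Sharifvaghefi, and Ridder (2017) (MSR hereinafter). They observe that the IV model with a general variance matrix has a large symmetry group, provided the variance is transformed together with the data. They integrate the likelihood against a relatively invariant measure to obtain a test. A continuously updated criterion transforms its own variance estimate in just this way, so the symmetry holds exactly for GEL estimators in finite samples. One element of the group adds a multiple of the outcome to the endogenous regressor. This shifts the \emph{reciprocal} of the estimate by a constant. The reciprocal therefore has a positive density at zero, and the estimate has Cauchy tails.

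Part of this reasoning has antecedents. Hillier (1990) and Anderson (2010) explain the tails of LIML by viewing it as an estimator of a direction, and Alonso-Borrego and Arellano (1999) develop that view for GMM. The invariance of single-step GMM estimators to normalization is also known; see, e.g., Pe\~{n}aranda and Sentana (2015). Our contribution is to turn invariance into an exact tail formula, and to prove the conjecture also where the symmetry does not preserve the support of the data.

The second part matters for applied work. If the treatment is binary, or the instruments are lagged outcomes, the transformed data are not a possible sample. We handle these cases by studying the criterion near an infinite value of the coefficient. In an over-identified model, GEL has no mean even \emph{conditional on the regressors and instruments}, as long as the first-stage $R^2$ is below a threshold that does not shrink with the sample size. Finally, we extend Kinal's moment count to two-step GMM. Thus the moments are lost by updating the weighting matrix continuously, and not by estimating it.

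Section \ref{model} presents the model and the estimators. Section \ref{invariance} describes the symmetries and derives the Cauchy tails. Section \ref{discrete} considers discrete regressors and first-stage screening, and Section \ref{dynamic} considers dynamic models. Section \ref{gmm} finds the moments of two-step GMM. Section \ref{conclusion} concludes. All proofs are in the appendix.

\section{The IV Model and Estimators}\label{model}

\subsection{The Model}

Consider the structural equation
\begin{equation}
y=X\beta+u=x\beta_1+X_2\beta_2+u,
\end{equation}
where $y\in\R^n$ and $X=[x:X_2]\in\R^{n\times m}$. The regressor $x$ is endogenous. The matrix $X_2$ holds the controls and any other endogenous regressors; it is absent if $m=1$. The instrument matrix $Z\in\R^{n\times k}$ has rows $z_i'$, includes the controls, and has rank $k\ge m$. We write $Y=[y:X]$. The Euclidean norm is $|\cdot|$, the maximum norm is $\|\cdot\|$, and $u\circ v$ is the entrywise product.

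Unless we say otherwise, probabilities are conditional on $(X_2,Z)$.

\begin{assumption}\label{a1}
The matrix $Z'X_2$ has rank $m-1$, and $(y,x)$ has a continuous and positive density $f$ on $\R^{2n}$.
\end{assumption}

The assumption holds for normal reduced-form errors with any nonsingular $2n\times2n$ variance matrix. It does not restrict the strength of the instruments, and it does not require them to be valid.

\subsection{GEL Estimators}

For a residual vector $u$ and a positive semidefinite $n\times n$ matrix $K$ of known weights, define the sample moment and its variance estimate by
\begin{equation}
\bar g(u)=\frac1nZ'u\quad\text{and}\quad\Omega(u)=\frac1n\sum_{i,j}K_{ij}u_iu_jz_iz_j'.
\end{equation}
The choice $K=I_n$ is robust to heteroskedasticity. Blocks of ones give the clustered estimate, and kernel weights give estimates robust to autocorrelation.

All the criteria we consider have the form
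\begin{equation}\label{Q}
Q(u)=\sup_{\lambda\in\R^k}\Phi(u\circ Z\lambda).
\end{equation}
Here $\Phi:\R^n\to[-\infty,\infty)$ is concave, and the set where it is finite is open and contains the origin. Near the origin it is three times continuously differentiable, with
\begin{equation}
\Phi(0)=0,\qquad\nabla\Phi(0)=\tfrac2n1_n,\qquad\nabla^2\Phi(0)=-\tfrac2nK .
\end{equation}
Taking $\Phi(v)=(2\cdot1_n'v-v'Kv)/n$ gives the CUE criterion $\bar g(u)'\Omega(u)^{-1}\bar g(u)$. Taking $\Phi(v)=\frac2n\sum_i\rho(v_i)$ gives the family of Newey and Smith (2004), with $K=I_n$. Empirical likelihood has $\rho(v)=\log(1+v)$ and exponential tilting has $\rho(v)=1-e^{-v}$. For clustered data, $\rho$ is applied to the cluster sums of $v$. We call any minimizer of $Q(y-X\beta)$ a GEL estimator.

The function $Q$ is nonnegative and lower semicontinuous. It does not change if we recombine the instruments, so we may assume $Z'Z=nI_k$.

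\begin{assumption}\label{a2}
There is a vector $u^0$ such that $Z'u^0=0$ and $\Omega(u^0)$ is nonsingular.
\end{assumption}

If $K$ is positive definite, Assumption \ref{a2} holds whenever no observation has leverage one. Indeed, a generic vector orthogonal to $Z$ then has no zero entries. For instruments in general position, this only requires $n>k$.

\section{Invariance and Cauchy Tails}\label{invariance}

A simple example shows the mechanism. With one instrument $z$ and one regressor, every GEL estimator equals $z'y/z'x$, and its reciprocal is $z'x/z'y$. If we replace $x$ by $x+ty$, the reciprocal increases by $t$. This map preserves Lebesgue measure. When the data have a positive density, the reciprocal must then have a positive density everywhere, and in particular at zero. The argument makes no real use of the formula for the estimator. It only needs to know how the estimator responds to the transformation.

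\subsection{Transformations of the Data and the Variance}

Write the residual as $Yb$, where $b=(1,-\beta')'$. Let $\widehat\Sigma$ be the estimate, with weights $K$, of the variance of $vec(Z'Y)/\sqrt n$. Then $\Omega(Yb)=(b'\otimes I_k)\widehat\Sigma(b\otimes I_k)$. A nonsingular matrix $g$ acts by
\begin{equation}
(Y,\widehat\Sigma)\mapsto\big(Yg,\,(g'\otimes I_k)\widehat\Sigma(g\otimes I_k)\big),
\end{equation}
which is the action in MSR with an estimated variance in place of a known one.

Because the variance moves with the data, the scale of $b$ is irrelevant. In fact, (\ref{Q}) shows that
\begin{equation}
Q(cu)=Q(u)\quad\text{for all }c\ne0 .
\end{equation}
A GEL estimator therefore selects a \emph{direction}, that is, a line spanned by some $b\in\R^{m+1}$. This is not true of a criterion with a fixed weighting matrix, which is quadratic in $b$.

\begin{definition}
A direction estimator is a measurable map $\hat b$ from a set $\mathcal D$ of samples to lines in $\R^{m+1}$. It is equivariant if $Yg\in\mathcal D$ and $\hat b(Yg)=g^{-1}\hat b(Y)$ for all $Y\in\mathcal D$ and all nonsingular $g$ that leave the columns $X_2$ unchanged.
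\end{definition}

Let $\E\subset\mathcal D$ be the event that $\hat b$ has a nonzero coefficient on $y$. On $\E$, the line is spanned by a vector $(1,-\hat\beta')'$, and this defines $\hat\beta$.

For GEL, we take $\mathcal D$ to be the set on which $Q(Yb)$ has a unique minimizing direction.\footnote{Measurability follows from the lower semicontinuity of $Q$; see Rockafellar and Wets (1998, Theorem 14.37).} This estimator is equivariant. On $\E$, the vector $\hat\beta$ is the unique global minimizer of $Q(y-X\beta)$. Our lower bounds use only samples in $\E$. They hold regardless of how the practitioner resolves ties or failures of existence.

\subsection{The Tails of Equivariant Estimators}

Let $\A\subset\mathcal D$ be the event that $\hat b$ has a nonzero coefficient on $x$. On $\A$, we normalize the residual as $x-\tau y+X_2\gamma$. If $\tau\neq0$, then $\E$ occurs and
\begin{equation}\label{recip}
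\hat\beta_1=1/\tau,\qquad\hat\beta_2=\gamma/\tau .
\end{equation}
Define $Y^t=[y:x+ty:X_2]$. This corresponds to the off-diagonal element of the triangular group in MSR, which is unavailable when the variance is held fixed. Since $x-\tau y=(x+ty)-(\tau+t)y$, the set $\A$ is preserved and
\begin{equation}\label{shift}
\tau(Y^t)=\tau(Y)+t,\qquad\gamma(Y^t)=\gamma(Y).
\end{equation}

Let $dY$ denote Lebesgue measure for $(y,x)$, and fix a positive probability density $w$ on $\R$. Let $\mu$ be the image of the measure $w(\tau(Y))dY$ on $\A$ under the map $Y\mapsto Y^{-\tau(Y)}$. This measure is carried by the samples with $\tau=0$, at which the estimate is infinite. It does not depend on $f$. Define the integrated likelihood
\begin{equation}
\kappa=\int f(Y)\,\mu(dY).
\end{equation}

\begin{theorem}\label{t1}
Let Assumption \ref{a1} hold, and let $\hat b$ be an equivariant direction estimator with $P(\E)>0$.

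\noindent\emph{(i)} For every nonzero $a\in\R^m$,
\[
\liminf_{r\to\infty}\;r\,P(\E,\;a'\hat\beta>r)>0 .
\]
Hence the positive and negative parts of $a'\hat\beta$ both have infinite expectation.

\noindent\emph{(ii)} Suppose also that $f$ is continuously differentiable and $J=\int|y'\nabla_xf|\,dY<\infty$. Then $P(\E,\pm\hat\beta_1>r)\le J/(2r)$ for all $r>0$, and
\[
\lim_{r\to\infty}r\,P(\E,\;\pm\hat\beta_1>r)=\kappa\in(0,\infty).
\]
For $s>0$, the moment $E[|\hat\beta_1|^s1_\E]$ is finite if and only if $s<1$.
\end{theorem}

\noindent\textbf{Comments: 1.} The theorem recovers the result for LIML, without normality. It also shows that an estimator with a mean must break the symmetry, as the modification of Fuller (1977) does.

\textbf{2.} Part (i) covers the coefficients on the controls. Part (ii) shows that the two tails have the same constant, whatever the direction of the endogeneity bias. The condition $J<\infty$ holds for normal errors.

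\textbf{3.} If $(X_2,Z)$ is random and the hypotheses hold with positive probability, Fatou's lemma gives part (i) unconditionally.

\subsection{The No-Moment Conjecture}

To apply Theorem \ref{t1} to GEL, we must show that the global minimizer exists and is unique with positive probability.

\begin{theorem}\label{t2}
Under Assumptions \ref{a1} and \ref{a2}, every criterion of the form (\ref{Q}) has $P(\E)>0$. Consequently, Theorem \ref{t1} applies to the CUE, to empirical likelihood, to exponential tilting, and to every other GEL estimator. No nonzero linear combination of their coefficients has a mean.
\end{theorem}

\noindent\textbf{Comment:} Numerical work often restricts the search to $|\beta_1|\le R$. The restricted estimator equals $\hat\beta$ on $\E\cap\{|\hat\beta_1|\le R\}$. Under the conditions of Theorem \ref{t1}(ii), its second moment is therefore at least $(2\kappa+o(1))R$ as $R\to\infty$. The mean squared error can be made as large as one likes by widening the search interval.

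\section{Discrete Regressors and First-Stage Screening}\label{discrete}

Assumption \ref{a1} excludes a binary treatment. It also leaves room for the hope that extreme estimates arise only in samples with a very poor first stage, which the practitioner could discard. We address both points by conditioning on all of $(X,Z)$, so that only the outcome is random. The 2SLS estimator is then linear in $y$ and has as many moments as $y$ does.

Replacing $x$ by $c(x-X_2\pi)$ only rescales $\hat\beta_1$. The conditions below need to hold for just one such version of $x$.

\begin{definition}\label{reg}
Let $L\ge1$ and $Z'Z=nI_k$. The triple $(\Phi,X,Z)$ is $L$-regular if:

\noindent\emph{(a)} on $\{\|v\|\le1/L\}$, the function $\Phi$ is $C^3$, and $|D^j\Phi(v)[d_1,\dots,d_j]|\le L\|d_1\|\cdots\|d_j\|$ for $j=1,2,3$;

\noindent\emph{(b)} the rows of $X$ and $Z$ have Euclidean norm at most $L$; and

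\noindent\emph{(c)} $\sigma_{\min}(Z'X_2/n)\ge1/L$ and $\Omega(x)\succeq I_k/L$.
\end{definition}

For $\Phi(v)=\frac2n\sum_i\rho(v_i)$, condition (a) holds with a constant that does not depend on $n$. The same is true with clusters of bounded size, and for the CUE when $K$ has bounded absolute row sums.

\begin{theorem}\label{t3}
For every $L$ there is a $\delta>0$, depending only on $L$, with the following property. Suppose that $k>m$, that $(\Phi,X,Z)$ is $L$-regular, that $Z'X$ has rank $m$, and that $|Z'x/n|\le\delta$. If $y$ has a continuous and positive density given $(X,Z)$, then
\[
\liminf_{r\to\infty}\;r\,P(\E,\;\pm\hat\beta_1>r\mid X,Z)>0 .
\]
\end{theorem}

\noindent\textbf{Comments: 1.} Suppose $X_2$ consists of controls, and $x$ has been residualized on them and scaled so that $x'x=n$. Then $|Z'x/n|^2$ is the first-stage partial $R^2$. Because $\delta$ does not depend on $n$, the theorem allows a first-stage $F$ statistic of order $n$.

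\textbf{2.} Some bound on the first-stage fit is necessary. Let $m=1$, let $Z$ contain the dummies for two groups of equal size, and take the CUE with $K=I_n$. Then $Q(u)=\frac12\sum_{j=1}^2\bar u_j^2/\overline{u_j^2}$, where bars denote group averages. Suppose $Q(x)>1/2$. The value $\beta=\bar y_1/\bar x_1$ gives $Q(y-x\beta)\le1/2$, while $Q>1/2$ within some distance $\epsilon$ of $x$. Hence $|\hat\beta|\le\|y\|/\epsilon$, and the CUE has as many conditional moments as $y$.

\bigskip

Theorem \ref{t3} yields an unconditional result for random samples. Let $F$ denote the usual first-stage statistic.

\begin{corollary}\label{c1}
Let $(y_i,x_i,z_i)$ be i.i.d., with $z_i$ not confined to a proper subspace. Let $k>m$, let $X_2$ consist of controls and include an intercept, and let $\Phi(v)=\frac2n\sum_i\rho(v_i)$. Suppose $y_i$ has a continuous and positive density given $(x_i,z_i)$. Suppose also that some nondegenerate law $G$ is absolutely continuous with respect to the law of $x_i$ given $z_i$, for almost all $z_i$. Then, for every $F_0>0$ and all sufficiently large $n$,
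\[
\liminf_{r\to\infty}\;r\,P(\E,\;F>F_0,\;\pm\hat\beta_1>r)>0,
\]
where the probability is unconditional.
\end{corollary}

\noindent\textbf{Comment:} For a binary treatment, the condition on $G$ says only that $0<P(x_i=1\mid z_i)<1$. The instruments may be discrete. Reporting GEL estimates only when $F>10$, or when $F$ exceeds any other fixed threshold, does not restore the mean.

\section{Dynamic Models}\label{dynamic}

When the instruments are lagged variables, we cannot hold $Z$ fixed and vary the outcome freely. Instead, let $(y,X,Z)$ be a $C^2$ function of underlying data $\omega$ in a Euclidean space. Probabilities in this section are unconditional.

\begin{theorem}\label{t4}
Suppose that the density of $\omega$ is bounded away from zero near a point $\omega^0$ at which:

\noindent\emph{(a)} $Z$ has rank $k$, $Z'[y:X_2]$ has rank $m$, $Z'x=0$, and $\Omega(x)$ is nonsingular; and

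\noindent\emph{(b)} $Z'y$ is in the range of the derivative of $\omega\mapsto Z'x$.

\noindent Then every GEL estimator satisfies $\liminf_{r\to\infty}r\,P(\E,\pm\hat\beta_1>r)>0$.
\end{theorem}

\noindent\textbf{Comment:} Condition (b) is a local version of the symmetry. It asks that the data can move the sample moments, to first order, as the map $x\mapsto x+ty$ would. Since the density only has to be positive near one point, the theorem also allows bounded data.

\bigskip

As an application, take a panel $(y_{it})$ with $N$ units and $T\ge3$ periods. The moments of Arellano and Bond (1991) are
\begin{equation}\label{ab}
y_{is}(\Delta y_{it}-\beta\Delta y_{i,t-1}),\qquad1\le s\le t-2,\quad3\le t\le T .
\end{equation}
There are $k=(T-1)(T-2)/2$ of them.

\begin{corollary}\label{c2}
If $N\ge2k$ and the panel has a continuous and positive density on $\R^{NT}$, then no GEL estimator based on (\ref{ab}), clustered by unit, has a mean.
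\end{corollary}

\section{Two-Step GMM}\label{gmm}

Two-step GMM evaluates $\Omega$ at the 2SLS residual and then holds it fixed. This breaks the symmetry of Section \ref{invariance}. However, the weighting matrix is random and can be nearly singular, so Kinal's theorem does not apply directly.

Let $K=I_n$, let $P_Z$ be the projection on the columns of $Z$, and let
\[
M=I_n-X_2(X_2'P_ZX_2)^{-1}X_2'P_Z .
\]
For a statistic $\tilde\beta_1$, define
\begin{equation}\label{two}
\hat\beta^{G}=\arg\min_\beta\;\bar g(y-X\beta)'\,\Omega\big(M(y-x\tilde\beta_1)\big)^{-1}\,\bar g(y-X\beta).
\end{equation}
If $\tilde\beta_1$ is the 2SLS coefficient, then $M(y-x\tilde\beta_1)$ is the 2SLS residual and $\hat\beta^G$ is two-step GMM.

\begin{theorem}\label{t5}
Let Assumption \ref{a1} hold, with $f$ decreasing faster than every power of $|(y,x)|$. Suppose that $Z$ still has rank $k$ after deleting any $k-m+3$ rows. Then there are constants $0<c<C<\infty$ such that, for every statistic $\tilde\beta_1$ and all $r\ge1$,
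\[
c\,r^{-(k-m+1)}\le P(|\hat\beta_1^G|>r)\le C\,r^{-(k-m+1)} .
\]
For $s>0$, the moment $E|\hat\beta^G_1|^s$ is finite if and only if $s<k-m+1$.
\end{theorem}

\noindent\textbf{Comments: 1.} This is the same count as for 2SLS. For instruments in general position, the rank condition is $n\ge2k-m+3$.

\textbf{2.} If $m=1$, every iterate of GMM has the form (\ref{two}), and the constants do not depend on the number of iterations. Iterated GMM and the CUE thus have different tail indices whenever $k>1$.

\section{Conclusion and Extensions}\label{conclusion}

A criterion that lets the variance change with the data treats an infinite coefficient like any other value. The estimate can pass through infinity as easily as through a finite point, and this produces Cauchy tails. Bias and mean squared error comparisons of GEL estimators in the linear model must therefore be read as statements about approximating distributions. Simulation studies should report quantiles. Practitioners who average estimates or use quadratic loss need an estimator that breaks the symmetry. Two-step GMM has a variance once there are two over-identifying restrictions.

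Our results hold for a fixed sample size and are consistent with the usual asymptotic efficiency of GEL. We have not determined how quickly $\kappa$ vanishes as the instruments become strong. Nor do we treat data-dependent bandwidths or moment conditions that are nonlinear in the parameter. For the latter, the behavior of the criterion at infinity will depend on the model.

\appendix
\section{Proofs}

\subsection*{Proof of Theorem \ref{t1}}

Interchanging $y$ and $x$ maps $\E$ onto $\A$. Since $P(\E)>0$, the set $\A$ has positive Lebesgue measure.

We first factor Lebesgue measure along the orbits, a standard device in invariance theory (see Eaton (1989)). The map $Y\mapsto Y^s$ preserves both $\A$ and $dY$. For measurable $\Psi\ge0$, Tonelli's theorem and (\ref{shift}) give
\begin{align}
\iint\Psi(Y^t)\,dt\,\mu(dY)&=\int_\A w(\tau(Y))\int\Psi(Y^s)\,ds\,dY\notag\\
&=\int_\A\Psi(Y)\int w(\tau(Y)-s)\,ds\,dY=\int_\A\Psi(Y)\,dY.\label{factor}
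\end{align}

(i) Write $a=(a_1,a_2')'$ and $B(Y)=a_1+a_2'\gamma(Y)$. We claim that $B\ne0$ almost everywhere on $\A$. This is clear if $a_2=0$. Otherwise, replacing $x$ by $x+sX_2a_2$ preserves $\A$ and replaces $\gamma$ by $\gamma-sa_2$. Each line in this direction then meets $\{B=0\}$ at most once, and the claim follows from Fubini's theorem. Since $B(Y^t)=B(Y)$ and $w>0$, we obtain $\mu(B\ne0)>0$.

By (\ref{recip}), $a'\hat\beta=B/\tau$ on $\A\cap\{\tau\ne0\}$. Hence (\ref{factor}) gives
\[
r\,P(\E,\;a'\hat\beta>r)\ge\int_{\{B\ne0\}}r\int1\{0<t/B(Y)<1/r\}\,f(Y^t)\,dt\,\mu(dY).
\]
Because $f$ is continuous, $r$ times the inner integral converges to $|B(Y)|f(Y)$. By Fatou's lemma, the lower limit is at least $\int|B|f\,d\mu>0$. Replacing $a$ by $-a$ gives the other tail, and integrating the tails gives the infinite expectations.

(ii) By (\ref{factor}), the restriction to $\A$ of the law of $\tau$ has density $h(t)=\int f(Y^t)\mu(dY)$. The derivative of $f(Y^t)$ in $t$ is $\dot f(Y^t)$, where $\dot f=y'\nabla_xf$. Set $h_1(t)=\int|\dot f(Y^t)|\mu(dY)$. Again by (\ref{factor}), $\int h_1\le J$. For $s<t$,
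\[
\int|f(Y^t)-f(Y^s)|\,\mu(dY)\le\int_s^th_1(v)\,dv .
\]
Since $h$ is integrable, it is finite at some point. It is therefore finite everywhere and continuous, with total variation at most $J$. An integrable function of bounded variation vanishes at $\pm\infty$, so $h\le J/2$. Moreover, $h(0)=\kappa>0$. The claims follow from
\[
P(\E,\hat\beta_1>r)=\int_0^{1/r}h(t)\,dt\quad\text{and}\quad P(\E,\hat\beta_1<-r)=\int_{-1/r}^0h(t)\,dt.\qquad\qed
\]

\subsection*{The Criterion Near Infinity}

The next lemma is used for Theorems \ref{t2}, \ref{t3}, and \ref{t4}. Let $W=[-y:X_2]$, $\Gamma=Z'W/n$, and $q(\theta)=Q(x+W\theta)$ for $\theta\in\R^m$.

\begin{lemma}\label{lem}
For every $L$ there are positive constants $\delta$, $c$, and $\theta_0$, depending only on $L$, with the following property. Let $(\Phi,X,Z)$ be $L$-regular with $|Z'x/n|\le\delta$. There is a vector $\ell\in\R^n$, depending only on $(\Phi,X,Z)$ and nonzero if $Z'X$ has rank $m$, such that for every $y$ with
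\begin{equation}\label{ycond}
\|y\|\le2L\quad\text{and}\quad\sigma_{\min}(\Gamma)\ge1/(2L):
\end{equation}
\emph{(a)} $q$ is $C^2$ with $\nabla^2q\succeq cI_m$ on $\{|\theta|\le\theta_0\}$;

\noindent\emph{(b)} $Q(Yb)$ has a unique minimizing direction, whose residual is $x+W\hat\theta$ with $\hat\theta=(\tau,\gamma')'$ and $|\hat\theta|<\theta_0$; and

\noindent\emph{(c)} $\tau$ has the same sign as $\ell'y$, and $|\tau|\le|\ell'y|/c$.
\end{lemma}

\begin{proof}
Below, $C$ and the constants in $O(\cdot)$ depend only on $L$.

\emph{Step 1: a global lower bound.} Let $\|u\|\le3L$. Since $Z'Z=nI_k$, we have $|\bar g(u)|\le\|u\|\le3L$. Take $\lambda=s\bar g(u)$ with $s=1/(9L^5)$. Then $\|u\circ Z\lambda\|\le3L^2s|\bar g(u)|\le1/L$. Taylor's theorem gives
\begin{equation}\label{low}
Q(u)\ge2s|\bar g(u)|^2-\tfrac L2\big(3L^2s|\bar g(u)|\big)^2\ge s|\bar g(u)|^2 .
\end{equation}

\emph{Step 2: convexity near $x$.} Let $H(\lambda,\theta)=\Phi((x+W\theta)\circ Z\lambda)$. By regularity and (\ref{ycond}), the derivatives of $H$ of orders one to three are bounded by $C$ on a neighborhood of the origin whose size depends only on $L$. We have $H(0,\theta)=0$ and $H_\lambda(0,\theta)=2(\bar g(x)+\Gamma\theta)$. At the origin,
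\begin{equation}\label{hess}
H_{\lambda\lambda}=-2\Omega(x),\qquad H_{\lambda\theta}=2\Gamma,\qquad H_{\theta\theta}=0 .
\end{equation}
Hence there is an $\epsilon>0$, depending only on $L$, such that $H_{\lambda\lambda}\preceq-I_k/L$ when $|\lambda|,|\theta|\le\epsilon$. On this set,
\[
H(\lambda,\theta)\le C(\delta+|\theta|)|\lambda|-|\lambda|^2/(2L).
\]
If $\delta+|\theta|$ is small enough, the right side is negative at $|\lambda|=\epsilon$. Then $H(\cdot,\theta)$ has an interior maximizer $\lambda(\theta)$ on $\{|\lambda|\le\epsilon\}$. By concavity, it is the unique maximizer over $\R^k$. The last display also gives
\begin{equation}\label{up}
|\lambda(\theta)|\le C(\delta+|\theta|)\quad\text{and}\quad q(\theta)\le C(\delta+|\theta|)^2 .
\end{equation}
By the implicit function theorem, $\lambda(\theta)$ is $C^1$ and $\nabla q(\theta)=H_\theta(\lambda(\theta),\theta)$. Differentiating again and using (\ref{hess}) and (\ref{up}),
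\[
\nabla^2q=H_{\theta\theta}-H_{\theta\lambda}H_{\lambda\lambda}^{-1}H_{\lambda\theta}=2\Gamma'\Omega(x)^{-1}\Gamma+O(\delta+|\theta|).
\]
Since $\Omega(x)\preceq CI_k$ and $\sigma_{\min}(\Gamma)\ge1/(2L)$, part (a) holds for suitable $c$ and $\theta_0$ and all small $\delta$.

\emph{Step 3: the global minimizer.} Any direction has a residual $u=b_1x+W\vartheta$ with $b_1^2+|\vartheta|^2=1$, and then $\|u\|\le3L$. Suppose $Q(u)\le Q(x)$. By (\ref{up}), $Q(x)\le C\delta^2$, so (\ref{low}) yields
\[
|\vartheta|/(2L)-\delta\le|\bar g(u)|\le C\delta .
\]
For small $\delta$, it follows that $b_1\ne0$ and $|\vartheta/b_1|\le C\delta<\theta_0$. Thus every direction that is at least as good as $x$ lies inside the ball on which $q$ is strongly convex. This proves (b).

\emph{Step 4: the size of $\tau$.} By the same argument, $\gamma\mapsto Q(x+X_2\gamma)$ has a unique global minimizer $\gamma^*$, and $|\gamma^*|\le C\delta$. Put $\theta^*=(0,\gamma^{*\prime})'$, $u^*=x+X_2\gamma^*$, $\lambda^*=\lambda(\theta^*)$, and $v^*=u^*\circ Z\lambda^*$. Define
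\[
\ell=Z\lambda^*\circ\nabla\Phi(v^*).
\]
None of these objects depends on $y$. The gradient of $q$ at $\theta^*$ is $(-\ell'y,0')'$, and it vanishes at $\hat\theta$. Strong convexity gives
\[
\tau\,\ell'y=\big(\nabla q(\hat\theta)-\nabla q(\theta^*)\big)'(\hat\theta-\theta^*)\ge c|\hat\theta-\theta^*|^2\ge c\tau^2 .
\]
If $\ell'y=0$, then $\tau=0$. If $\ell'y\ne0$, then $\hat\theta\ne\theta^*$, and so $\tau\,\ell'y>0$. This proves (c).

Finally, if $Z'X$ has rank $m$, then $Z'u^*\ne0$ and hence $\lambda^*\ne0$. By (\ref{up}), $\|v^*\|\le C\delta$. Using $Z'Z=nI_k$,
\[
\ell'Z\lambda^*=D\Phi(v^*)[Z\lambda^*\circ Z\lambda^*]\ge(2-C\delta)|\lambda^*|^2>0
\]
for small $\delta$. Hence $\ell\ne0$.
\end{proof}

\subsection*{Proof of Theorem \ref{t2}}

Take $x^0=u^0$ from Assumption \ref{a2}. Take $y^0=Z\eta$, where $\eta$ is a unit vector orthogonal to the $m-1$ columns of $Z'X_2$. For a sufficiently large $L$, regularity and (\ref{ycond}) hold for all $(y,x)$ in a neighborhood of $(y^0,x^0)$. Since $Z'x^0=0$, we can shrink the neighborhood so that $|Z'x/n|\le\delta$ on it. By Lemma \ref{lem}(b), the neighborhood is contained in $\A$. Interchanging $y$ and $x$ shows that $\E$ contains a nonempty open set, so $P(\E)>0$. \qed

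\subsection*{Proof of Theorem \ref{t3}}

Take $\delta$, $c$, and $\ell\ne0$ from Lemma \ref{lem}. Because $k>m$, there is a unit vector $\eta\in\R^k$ orthogonal to $Z'\ell$ and to the columns of $Z'X_2$. Let $y^0=Z\eta$. Then
\[
\ell'y^0=0,\qquad\|y^0\|\le L,\qquad\sigma_{\min}\big([\eta:Z'X_2/n]\big)\ge1/L .
\]
Since $Z'y^0/n=\eta$ and $|Z'(y-y^0)/n|\le\|y-y^0\|$, condition (\ref{ycond}) holds on the cube $\|y-y^0\|\le1/(2L)$.

Consider the part of this cube where $0<\pm\ell'y<c/r$. There, Lemma \ref{lem} gives $0<\pm\tau<1/r$, so $\E$ occurs and $\pm\hat\beta_1>r$. The hyperplane $\ell'y=0$ passes through the center of the cube. This part therefore has volume at least a positive constant times $1/r$ for large $r$. The conditional density of $y$ is bounded away from zero on the cube, and the result follows. \qed

\subsection*{Proof of Corollary \ref{c1}}

Condition the law of $z_i$ on a bounded set large enough that its second-moment matrix is nonsingular. Condition $G$ on a bounded set large enough that it remains nondegenerate. Let $P_0$ be the product of these two laws. It is absolutely continuous with respect to the true law of $(x_i,z_i)$.

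Draw $(X,Z)$ i.i.d.\ from $P_0$, normalize $Z$, and center $x$ at its $P_0$-mean, as the intercept permits. By the law of large numbers, $Z'x/n\to0$ and $\Omega(x)\to\mathrm{Var}_0(x_i)I_k$ in probability. Hence, for some fixed $L$, the design is $L$-regular with $|Z'x/n|\le\delta(L)$ with probability approaching one. Under $P_0$, the statistic $(k-m+1)F$ converges in distribution to $\chi^2_{k-m+1}$, so the probability of $F>F_0$ has a positive limit. Also, $F>0$ implies that $Z'X$ has rank $m$.

For all large $n$, the designs that have $F>F_0$ and satisfy the hypotheses of Theorem \ref{t3} thus have positive probability under $P_0$. By absolute continuity, they have positive probability under the true law. Apply Theorem \ref{t3} to each such design, and integrate using Fatou's lemma. \qed

\subsection*{Proof of Theorem \ref{t4}}

By (a), after normalizing $Z$, the hypotheses of Lemma \ref{lem} hold with a single $L$ for all $\omega$ near $\omega^0$. Write $H(\lambda,\theta,\omega)=\Phi((x+W\theta)\circ Z\lambda)$, now with the original $Z$. The equations $H_\lambda=0$ and $H_\theta=0$ hold at $(0,0,\omega^0)$. By (\ref{hess}), their linearization there is
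\[
-\Omega(x)\,d\lambda+\Gamma\,d\theta+d(Z'x/n)=0,\qquad\Gamma'd\lambda=0 .
\]
This system is nonsingular in $(d\lambda,d\theta)$, since $\Omega(x)$ is positive definite and $\Gamma$ has rank $m$. The implicit function theorem gives a $C^1$ solution $(\lambda(\omega),\theta(\omega))$ near $\omega^0$. By concavity, $\lambda(\omega)$ maximizes $H(\cdot,\theta(\omega),\omega)$, so $\theta(\omega)$ is a critical point of $q$. By Lemma \ref{lem}(a) and (b), it equals $\hat\theta$.

By (b) of the theorem, some direction $d\omega$ has $d(Z'x/n)=Z'y/n=-\Gamma e_1$, where $e_1$ is the first unit vector. The solution of the linear system is then $d\lambda=0$ and $d\theta=e_1$. So $\tau$ is a $C^1$ function of $\omega$ that vanishes at $\omega^0$ and has a nonzero gradient there. Using $\tau$ as a local coordinate, the set $\{0<\pm\tau<1/r\}$ has probability at least a positive constant times $1/r$ for large $r$. \qed

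\subsection*{Proof of Corollary \ref{c2}}

Define the $N$-vectors $\varepsilon_1=(y_{i1})$ and $\varepsilon_t=(\Delta y_{it})$ for $t\ge2$, and let $\omega=(\varepsilon_1,\dots,\varepsilon_T)$. After recombining the instruments, the equation for period $t$ has outcome $\varepsilon_t$, regressor $\varepsilon_{t-1}$, and instruments $\varepsilon_1,\dots,\varepsilon_{t-2}$. The entries of $Z'x$ are $\varepsilon_s'\varepsilon_t$ for $1\le s<t\le T-1$.

To construct $\omega^0$, assign two units to each of these $k$ pairs $(s,t)$. For these two units, set $(\varepsilon_{is},\varepsilon_{it})$ equal to $(1,1)$ and $(1,-1)$. Set all other entries of $\varepsilon_1,\dots,\varepsilon_{T-1}$ to zero, and let $\varepsilon_T=\varepsilon_1$.

The vectors $\varepsilon_1,\dots,\varepsilon_{T-1}$ are nonzero and orthogonal, so $Z$ has rank $k$ and $Z'x=0$. The clustered matrix $\Omega(x)$ is a positive multiple of $I_k$. The vector $Z'y$ has the nonzero entry $\varepsilon_1'\varepsilon_T$. Finally, the perturbation $d\varepsilon_t=\sum_{s<t}c_{st}\varepsilon_s/|\varepsilon_s|^2$ gives $d(\varepsilon_s'\varepsilon_t)=c_{st}$ for arbitrary numbers $c_{st}$. The derivative of $Z'x$ is therefore onto, and Theorem \ref{t4} applies. \qed

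\subsection*{Proof of Theorem \ref{t5}}

Let $\nu=k-m+1$ and $d=\nu+2$. Constants here may depend on $(X_2,Z,f)$, but not on $\tilde\beta_1$ or $r$. Write $y=Z\xi_y+\tilde y$ and $x=Z\xi_x+\tilde x$, with $\tilde y$ and $\tilde x$ orthogonal to $Z$. Let $\Pi$ be the orthogonal projection on the $\nu$-dimensional orthogonal complement of the columns of $Z'X_2$. Set $e=\Pi\xi_y$ and $p=\Pi\xi_x$. Almost surely $p\ne0$.

\emph{Step 1: a deterministic inequality.} Let $\chi^2$ be the condition number of the weighting matrix. For any $\beta^0$, the vector $Z'X(\hat\beta^G-\beta^0)/n$ is the projection of $\bar g(y-X\beta^0)$ on the columns of $Z'X$, in the inner product given by that matrix. Its Euclidean norm is thus at most $\chi|\bar g(y-X\beta^0)|$. Choose $\beta_2^0$ to minimize this bound, and apply $\Pi$. For every scalar $\beta_1^0$,
\begin{equation}\label{det}
|p|\,|\hat\beta_1^G-\beta_1^0|\le\chi\,|e-p\beta_1^0| .
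\end{equation}

\emph{Step 2: the weighting matrix.} Define
\[
u(\phi)=M(y\cos\phi+x\sin\phi),\qquad\zeta=\min_\phi\lambda_{\min}\big(\Omega(u(\phi))\big)^{1/2}.
\]
The residual in (\ref{two}) is a nonzero multiple of some $u(\phi)$. So $\chi\le CR/\zeta$ when $|(y,x)|\le R$. We claim that, for $R\ge1$ and $\epsilon\le1$, uniformly in $(\xi_y,\xi_x)$,
\begin{equation}\label{vol}
\mathrm{vol}\{(\tilde y,\tilde x):|(y,x)|\le R,\ \zeta<\epsilon\}\le CR^{2n+1}\epsilon^{d-1}.
\end{equation}

Any $n-d$ rows of $Z$ have rank $k$. Hence $\zeta<\epsilon$ implies that, for some $\phi$ and some set $I$ of $d$ observations, $|u_i(\phi)|\le C\epsilon$ for all $i\in I$. Increasing $C$, we may take $\phi$ from a fixed grid of at most $CR/\epsilon$ points.

Fix $\phi$ and $I$. The matrix $M$ leaves vectors orthogonal to $Z$ unchanged. So $u(\phi)$ equals $\tilde y\cos\phi+\tilde x\sin\phi$ plus a function of $(\xi_y,\xi_x)$. No nonzero vector in the column space of $Z$ is supported on $I$. Therefore the map $v\mapsto(v_i)_{i\in I}$ sends the orthogonal complement of $Z$ onto $\R^d$. The $d$ inequalities thus define a set of volume at most $CR^{2n}\epsilon^d$. Summing over $I$ and the grid proves (\ref{vol}). In particular, for each $(\xi_y,\xi_x)$, we have $\zeta>0$ for almost all $(\tilde y,\tilde x)$.

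\emph{Step 3: the upper bound.} Take $\beta^0_1=0$ in (\ref{det}). If $|(y,x)|\le R$ and $|\hat\beta_1^G|>r$, then $|p|\le CR^2/(\zeta r)$. Split this set according to whether $\zeta\ge1$ or $2^{-j-1}\le\zeta<2^{-j}$ for some $j\ge0$. Integrate over $(\tilde y,\tilde x)$ first, using (\ref{vol}), and then over $(\xi_y,\xi_x)$. Since $p$ ranges over a $\nu$-dimensional space, the total volume is at most
\[
CR^{C}\sum_{j\ge0}2^{-j(d-1)}(2^j/r)^\nu\le CR^Cr^{-\nu},
\]
where we used $d-1=\nu+1$. Now sum over dyadic shells in $|(y,x)|$. The rapid decay of $f$ gives the upper bound.

\emph{Step 4: the lower bound.} By Step 2, there is a sample with $p=0$, $e\ne0$, and $\zeta>0$. By continuity, on a neighborhood of it we have $\chi\le\chi_0$, $|e|\ge e_0>0$, and $f$ bounded away from zero. Within this neighborhood, consider the samples for which $0<|p|<e_0/(2r)$ and the angle between $p$ and $e$ is at most $1/(2\chi_0)$. For large $r$, they have probability at least $cr^{-\nu}$. For each of them, (\ref{det}) with $\beta_1^0=|e|/|p|$ gives
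\[
\hat\beta_1^G\ge\frac{|e|}{2|p|}>r .
\]
Decreasing $c$ extends the bound to all $r\ge1$. The statement about moments follows by integrating the tails. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Alonso-Borrego, C., and M. Arellano (1999): ``Symmetrically Normalized Instrumental-Variable Estimation Using Panel Data,'' \emph{Journal of Business and Economic Statistics}, 17, 36--49.
\item Anderson, T. W. (2010): ``The LIML Estimator Has Finite Moments!'' \emph{Journal of Econometrics}, 157, 359--361.
\item Andrews, I., and A. Mikusheva (2022): ``GMM is Inadmissible Under Weak Identification,'' arXiv:2204.12462.
\item Arellano, M., and S. Bond (1991): ``Some Tests of Specification for Panel Data: Monte Carlo Evidence and an Application to Employment Equations,'' \emph{Review of Economic Studies}, 58, 277--297.
\item Eaton, M. L. (1989): \emph{Group Invariance Applications in Statistics}. Institute of Mathematical Statistics.
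\item Fuller, W. A. (1977): ``Some Properties of a Modification of the Limited Information Estimator,'' \emph{Econometrica}, 45, 939--953.
\item Guggenberger, P. (2005): ``Monte-Carlo Evidence Suggesting a No Moment Problem of the Continuous Updating Estimator,'' \emph{Economics Bulletin}, 3(13), 1--6.
\item Guggenberger, P. (2008): ``Finite Sample Evidence Suggesting a Heavy Tail Problem of the Generalized Empirical Likelihood Estimator,'' \emph{Econometric Reviews}, 27, 526--541.
\item Guggenberger, P., and R. J. Smith (2005): ``Generalized Empirical Likelihood Estimators and Tests Under Partial, Weak, and Strong Identification,'' \emph{Econometric Theory}, 21, 667--709.
\item Hansen, L. P. (1982): ``Large Sample Properties of Generalized Method of Moments Estimators,'' \emph{Econometrica}, 50, 1029--1054.
\item Hansen, L. P., J. Heaton, and A. Yaron (1996): ``Finite-Sample Properties of Some Alternative GMM Estimators,'' \emph{Journal of Business and Economic Statistics}, 14, 262--280.
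\item Hausman, J., R. Lewis, K. Menzel, and W. Newey (2011): ``Properties of the CUE Estimator and a Modification with Moments,'' \emph{Journal of Econometrics}, 165, 45--57.
\item Hillier, G. H. (1990): ``On the Normalization of Structural Equations: Properties of Direction Estimators,'' \emph{Econometrica}, 58, 1181--1194.
\item Imbens, G. W., R. H. Spady, and P. Johnson (1998): ``Information Theoretic Approaches to Inference in Moment Condition Models,'' \emph{Econometrica}, 66, 333--357.
\item Kinal, T. W. (1980): ``The Existence of Moments of $k$-Class Estimators,'' \emph{Econometrica}, 48, 241--249.
\item Kitamura, Y., and M. Stutzer (1997): ``An Information-Theoretic Alternative to Generalized Method of Moments Estimation,'' \emph{Econometrica}, 65, 861--874.
\item Kunitomo, N., and Y. Matsushita (2003): ``Finite Sample Distributions of the Empirical Likelihood Estimator and the GMM Estimator,'' CIRJE Discussion Paper, University of Tokyo.
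\item Mariano, R. S., and T. Sawa (1972): ``The Exact Finite-Sample Distribution of the Limited-Information Maximum Likelihood Estimator in the Case of Two Included Endogenous Variables,'' \emph{Journal of the American Statistical Association}, 67, 159--163.
\item Moreira, M. J., M. Sharifvaghefi, and G. Ridder (2017): ``Optimal Invariant Tests in an Instrumental Variables Regression With Heteroskedastic and Autocorrelated Errors,'' arXiv:1705.00231, revised version.
\item Newey, W. K., and R. J. Smith (2004): ``Higher Order Properties of GMM and Generalized Empirical Likelihood Estimators,'' \emph{Econometrica}, 72, 219--255.
\item Pe\~{n}aranda, F., and E. Sentana (2015): ``A Unifying Approach to the Empirical Evaluation of Asset Pricing Models,'' \emph{Review of Economics and Statistics}, 97, 412--435.
\item Phillips, P. C. B. (1984, 1985): ``The Exact Distribution of LIML: I and II,'' \emph{International Economic Review}, 25, 249--261, and 26, 21--36.
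\item Qin, J., and J. Lawless (1994): ``Empirical Likelihood and General Estimating Equations,'' \emph{Annals of Statistics}, 22, 300--325.
\item Rockafellar, R. T., and R. J.-B. Wets (1998): \emph{Variational Analysis}. Springer.
\end{list}

\end{document}
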